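\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ord{\operatorname{ord}}
\def\cut{\operatorname{cut}}
\def\rme{{\rm e}}

\begin{document}

\title[Sharp measures for values of Hecke--Mahler series]{Sharp measures of transcendence and algebraic independence for values of Hecke--Mahler series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi_1,\dots,\xi_m$ be the values of a Hecke--Mahler series, of arbitrary irrational slope and arbitrary intercept, at $m$ algebraic points which are multiplicatively independent in a suitable sense. We show that Mahler's exponent $w_d(\xi_1,\dots,\xi_m)$ has the exact order of magnitude $d^{m-1}(d+\mu)$, where $\mu$ is the irrationality exponent of the associated binary Sturmian number. The upper bound holds for different slopes and intercepts as well. For a single value $\xi$ and every irrational slope, we prove effectively that $|\xi-\eta|\ge H(\eta)^{-cd}$ for all algebraic $\eta$ of degree $d$ and large height outside the field of definition of the point. For slopes with bounded partial quotients, we show that $\xi$ has finite transcendence type.
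\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Throughout, $\|\cdot\|$ is the distance to the nearest integer, and $H$ denotes the naive height of an integer polynomial or of an algebraic number. Let $\theta\in(0,1)$ be irrational and let $\rho\in[0,1)$. The integers
$$
s_n=\lfloor n\theta+\rho\rfloor-\lfloor (n-1)\theta+\rho\rfloor,\quad n\ge1,
$$
are the letters of the Sturmian word of slope $\theta$ and intercept $\rho$. The corresponding Hecke--Mahler series is
$$
\xi_{\theta,\rho}(z_1,z_2)=\sum_{n\ge1}s_nz_1^nz_2^{\lfloor n\theta+\rho\rfloor}
=(1-z_1)\sum_{n\ge1}\ \sum_{p=1}^{\lfloor n\theta+\rho\rfloor}z_1^nz_2^p .
$$
We study its values at points $(\beta,\alpha)$ with algebraic coordinates such that
\begin{equation}\label{adm}
0<|\beta|\,|\alpha|^\theta<1,\qquad \beta\ne1 .
\end{equation}
Bugeaud and Laurent \cite[Theorem 1.1]{BL} proved that all these values are transcendental, after work of Mahler \cite{Mah} and of Loxton and van der Poorten \cite{LvdP} on the case $\rho=0$. For quadratic $\theta$ and $\rho=0$, algebraic independence results are due to Masser \cite{Mas}, Pellarin \cite{Pe}, and Adamczewski and Faverjon \cite{AF1}.

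Our aim is a sharp quantitative form of the theorem of Bugeaud and Laurent, for one value or for several. Given complex numbers $\xi_1,\dots,\xi_m$, let $w_d(\xi_1,\dots,\xi_m)$ be the supremum of the real numbers $w$ such that
$$
|P(\xi_1,\dots,\xi_m)|\le H(P)^{-w}
$$
for infinitely many nonzero integer polynomials $P$ of total degree at most $d$. The value $0$ is allowed on the left, so the finiteness of all the $w_d$ implies algebraic independence. In Mahler's classification \cite{Bu}, a transcendental number $\xi$ is an $S$-number if $w_d(\xi)=O(d)$, a $U_n$-number if $n$ is the least integer with $w_n(\xi)=\infty$, and a $T$-number in the remaining case.

Adamczewski and Bugeaud \cite{AB} showed that, for an integer $b\ge2$, the number $\xi_{\theta,\rho}(1/b,1)$ is a Liouville number if $\theta$ has unbounded partial quotients, and is an $S$- or a $T$-number otherwise. Nguyen \cite{Ng} extended the latter conclusion to quadratic Pisot bases. His general bound for the exponent of approximation in degree $d$ is $(2d)^{c(\log4d)(\log\log4d)}$, and he leaves open the exclusion of $U$-numbers for bases of higher degree. He also notes that unbounded partial quotients yield $U$-numbers. For values at one point of Mahler functions of one variable, bounds of the form $w_d\ll d^m$ go back to Galochkin \cite{Ga} and Becker \cite{Be}; see also \cite{AF2,Ni}.

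Let $\mu(\theta,\rho)\in[2,\infty]$ be the irrationality exponent of $\sum_{n\ge1}s_n2^{-n}$. A formula for it is given in \cite{BL}. It is finite exactly when $\theta$ has bounded partial quotients.

Consider $m$ quadruples $(\theta_i,\rho_i,\beta_i,\alpha_i)$ as above, and let $K$ be the number field generated by the $\alpha_i$ and the $\beta_i$. With $v$ running through the places of $K$, our independence condition is that
\begin{equation}\label{indep}
\text{the $m$ vectors }\bigl(\log|\beta_i|_v+\theta_i\log|\alpha_i|_v\bigr)_v\text{ are linearly independent over }\R .
\end{equation}
For $m=1$ this follows from \eqref{adm}. If all the $\alpha_i$ equal $1$, it means that $\beta_1,\dots,\beta_m$ are multiplicatively independent.

The letter $c$ stands for positive constants, not always the same, which depend only on the points $(\beta_i,\alpha_i)$ and on a compact subset of $[0,1]^m$ which contains $(\theta_1,\dots,\theta_m)$ and on which \eqref{adm} and \eqref{indep} hold. They do not depend on the partial quotients or on the intercepts. If all the $\alpha_i$ equal $1$, they depend only on $\beta_1,\dots,\beta_m$.

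\begin{theorem}\label{main}
Assume that each quadruple satisfies \eqref{adm} and that \eqref{indep} holds. Put $\xi_i=\xi_{\theta_i,\rho_i}(\beta_i,\alpha_i)$ and $\mu=\max_i\mu(\theta_i,\rho_i)$. Then
$$
w_d(\xi_1,\dots,\xi_m)\le c\,d^{m-1}(d+\mu),\qquad d\ge1 .
$$
If the pairs $(\theta_i,\rho_i)$ all coincide, in particular if $m=1$, then also
$$
w_d(\xi_1,\dots,\xi_m)\ge c^{-1}d^{m-1}(d+\mu),\qquad d\ge[K:\Q].
$$
\end{theorem}

Thus the upper bound is best possible in $d$ and $\mu$ simultaneously, up to the value of $c$. For example, if $\theta$ has bounded partial quotients, the numbers $\sum s_n2^{-n}$ and $\sum s_n3^{-n}$ satisfy $w_d\asymp d^2$, as almost all pairs do.

In the next three statements, $(\beta,\alpha)$ satisfies \eqref{adm}, $\xi=\xi_{\theta,\rho}(\beta,\alpha)$, and $K=\Q(\alpha,\beta)$. The first shows that the term $\mu$ is caused by the elements of $K$ alone. It requires no hypothesis on the slope, and so it applies even when $\xi$ is a Liouville number.

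\begin{theorem}\label{roth}
For every irrational $\theta$, every $\rho$ and every $d\ge1$, the inequality
$$
|\xi-\eta|\ge H(\eta)^{-cd}
$$
holds for all but finitely many algebraic numbers $\eta\notin K$ of degree at most $d$.
\end{theorem}

\begin{corollary}\label{class}
If $\theta$ has bounded partial quotients, then $\xi$ is an $S$-number. Otherwise, $\xi$ is a $U_n$-number for some divisor $n$ of $[K:\Q]$.
\end{corollary}

In the bounded case we also obtain a measure valid for all degrees and heights.

\begin{theorem}\label{type}
If $\theta$ has bounded partial quotients, there is an effective constant $C$, independent of $\rho$, such that every nonzero $P\in\Z[X]$ of degree at most $d$ satisfies
$$
\log|P(\xi)|\ge-Cd\,\bigl(\log H(P)+d^3\log2d\bigr).
$$
\end{theorem}

Two questions remain open. We do not know whether the bound of Theorem \ref{main} holds at distinct but multiplicatively dependent points $(\beta_i,1)$, and we do not expect the term $d^3\log2d$ to be optimal.

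The main new tool is a zero estimate valid for all slopes and intercepts (Proposition \ref{zero}). In general there is no single functional equation from which to derive it. We use instead the Newton polygon of the series, which has infinitely many sides.

Theorems \ref{roth} and \ref{type} then follow from the quantitative scheme of Mahler's method, as in \cite{Ga}, with an auxiliary polynomial supported in a thin strip. Their proofs are effective. Theorem \ref{main} uses the Subspace Theorem to turn a small value of a polynomial into a high order of vanishing. The idea of applying the Subspace Theorem to large spaces of monomials comes from \cite{BCZ,CZ} and from the theory of moving targets \cite{RV}. The sparseness of the difference between a Sturmian word and a suitable shift, expressed in Lemma \ref{sparse}, was exploited by Luca, Ouaknine and Worrell \cite{LOW}.

\section{Sturmian words and lattice points}

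This section sets up the geometric description of the series $f=\xi_{\theta,\rho}(z_1,z_2)$. For $\nu=(n,p)\in\Z^2$, we call $n(\nu)=n$ the abscissa of $\nu$, and we put
$$
z^\nu=z_1^nz_2^p,\qquad \ell(\nu)=n\theta-p,\qquad t(\nu)=\ell(\nu)+\rho .
$$
Then $f=\sum_{\nu\in\Sigma}z^\nu$, where
$$
\Sigma=\{\nu\in\Z^2:\ n(\nu)\ge1,\ 0\le t(\nu)<\theta\}.
$$
Let $p_k/q_k$ be the convergents to $\theta$, and put $\lambda_k=(q_k,p_k)$, so that $\lambda_0=(1,0)$. We have $\ell(\lambda_k)=(-1)^k\delta_k$ with $0<\delta_k<1/q_{k+1}$, and
\begin{equation}\label{best}
|\ell(\nu)|\ge\delta_k\quad\text{if }\nu\ne0\text{ and }|n(\nu)|<q_{k+1}.
\end{equation}
Let $\Sigma_k$ be the set of $\nu\in\Z^2$ with $t(\nu)\in[0,\delta_k)$ if $k$ is even, and with $t(\nu)\in[-\delta_k,0)$ if $k$ is odd. Let $G_k$ be the sum of the $z^\nu$ over the points of $\Sigma_k$ with positive abscissa. The length of a polynomial is the sum of the moduli of its coefficients.

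\begin{lemma}\label{sparse}
When $\Sigma_k$ is ordered by abscissa, consecutive points differ by $\lambda_{k+1}$ or by $\lambda_{k+1}+\lambda_k$. Moreover,
\begin{equation}\label{feq}
(1-z^{\lambda_k})f=U_k+(-1)^k(1-z_1)G_k,
\end{equation}
where $U_k\in\Z[z_1,z_2^{\pm1}]$ has length at most $3q_k$, and its exponents satisfy $1\le n(\nu)\le q_k$ and $|\ell(\nu)|\le2$.
\end{lemma}

\begin{proof}
The sets $i\lambda_{k+1}+\Z\lambda_k$ partition $\Z^2$, and each contains exactly one point of $\Sigma_k$. The first assertion follows, since $\ell(\lambda_{k+1})$ and $\ell(\lambda_k)$ have opposite signs and $\delta_{k+1}<\delta_k$.

Let $\chi$ be the indicator function of the half-plane $t\ge0$. For $n(\nu)\ge1$, the coefficients of $z^\nu$ in $f$ and in $(-1)^kG_k$ are $\chi(\nu)-\chi(\nu-\lambda_0)$ and $\chi(\nu)-\chi(\nu-\lambda_k)$. Hence $(1-z^{\lambda_k})f$ and $(-1)^k(1-z_1)G_k$ have the same terms of abscissa greater than $q_k$. Their difference consists of the terms of $f-(-1)^k(1-z_1)G_k$ of abscissa at most $q_k$.
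\end{proof}

For real $x$, let $y_k(x)$ be the least abscissa greater than $x$ of a point of $\Sigma_k$. Define
$$
\sigma_k=\sup_{x\ge q_k}\frac{y_k(x)}x,\qquad \sigma(\theta,\rho)=\limsup_{k\to\infty}\sigma_k .
$$
We have $y_k(x)\le x+2q_{k+1}$. Also, $(q_k,q_{k+1}]$ contains at most one abscissa of $\Sigma_k$. Taking $x=q_k$ or $x=\sqrt{q_kq_{k+1}}$, we get
$$
\sqrt{q_{k+1}/q_k}\le\sigma_k\le1+2q_{k+1}/q_k .
$$
So $\sigma(\theta,\rho)$ is finite if and only if $\theta$ has bounded partial quotients. We work with $\sigma$ in place of $\mu$ until Section \ref{end}.

Put $\omega=(\beta,\alpha)$ and $\kappa=-\log(|\beta||\alpha|^\theta)>0$. Then
\begin{equation}\label{size}
|\omega^\nu|=\rme^{-\kappa n(\nu)}|\alpha|^{-\ell(\nu)}.
\end{equation}
We write ${\rm h}$ for the absolute logarithmic Weil height. Liouville's inequality states that $\log|\zeta|\ge-[\Q(\zeta):\Q]\,{\rm h}(\zeta)$ for every nonzero algebraic number $\zeta$.

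\begin{lemma}\label{approx}
For $k$ large and $x\ge q_k$, there is $\xi_{k,x}\in K$ such that
$$
{\rm h}(\xi_{k,x})\le cx,\qquad|\xi-\xi_{k,x}|\le c\,\rme^{-\kappa y_k(x)}.
$$
\end{lemma}

\begin{proof}
On the right-hand side of \eqref{feq}, delete the terms of $G_k$ of abscissa greater than $x$. Evaluate at $\omega$ and divide by $1-\omega^{\lambda_k}$, which tends to $1$. The result is a quotient of two integer Laurent polynomials in $\beta,\alpha$ of degree and length $O(x)$. The error is bounded by means of \eqref{size}.
\end{proof}

\section{A measure of functional transcendence}

Here we bound the order of vanishing of a polynomial in $z_1,z_2^{\pm1}$ and $f$. A polynomial has \emph{bidegree at most} $(N,D)$ if its degree in $z_1$ (or in $s$) is at most $N$ and its degree in $X$ is at most $D$. Its degree in $z_2$ is not restricted. We write $\ord$ for the order in $z_1$ (or in $s$).

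\begin{proposition}\label{zero}
Let $D\ge1$ and $N\ge q_2$ be integers, and define $j$ by $q_j\le N<q_{j+1}$. Let $x$ be the largest among $q_j$ and the abscissas of $\Sigma_j$ not exceeding $2N$. Put $y=y_j(x)=y_j(2N)$. Every nonzero $R\in\C[z_1,z_2^{\pm1},X]$ of bidegree at most $(N,D)$ satisfies
$$
\ord R(z,f)\le c_0\min\{Dy,\ N(D+y/x)\},
$$
where $c_0$ is an absolute constant.
\end{proposition}

We first treat geometric progressions in one variable. The method, elimination between a polynomial and a differential equation, is classical; compare \cite{BM}.

\begin{lemma}\label{onevar}
Let $n,q,b$ be positive integers, $n'=n+bq$, and $g=(s^n-s^{n'})/(1-s^q)$. Let $F\in\C[s,X]$ be nonzero, of bidegree at most $(N,D)$, where $D\ge1$ and $1\le N<\deg g$. Then
\begin{equation}\label{facebound}
\ord F(s,g)\le20DN+Dn+q\min\{D,N/n\}+n'\min\{D,\lfloor N/q\rfloor\}.
\end{equation}
\end{lemma}

\begin{proof}
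If $b=1$, then $F(s,s^n)$ is nonzero and has degree at most $N+Dn$. Let $b\ge2$. Suppose first that $F$ is irreducible, of exact bidegree $(N_F,D_F)$, and that $s^T$ divides $F(s,g)$. If $D_F=0$, then $T\le N_F$. If $N_F=0$, then $T\le n$. Assume now that $N_FD_F\ne0$.

Put $\vartheta=s\,{\rm d}/{\rm d}s$. The Wronskian with respect to $\vartheta$ of $s^n,s^{n'},\psi,s^q\psi$ equals
$$
s^{n+n'+q}\,\Omega(\psi,\vartheta\psi,\vartheta^2\psi,\vartheta^3\psi),
$$
where $\Omega$ is a quadratic form with constant coefficients. It vanishes for $\psi=g$. With subscripts on $F$ denoting partial derivatives, put $\partial=sF_X\partial_s-sF_s\partial_X$ and
$$
P_1=-sF_s,\qquad P_{i+1}=F_X\,\partial P_i-(2i-1)P_i\,\partial F_X .
$$
By induction, $P_i$ has bidegree at most $(2i-1)(N_F,D_F)$, and
$$
F_X(s,g)^{2i-1}\vartheta^ig\equiv P_i(s,g)\pmod{s^T}.
$$
These congruences become equalities when $g$ is replaced by a root $\psi$ of $F$. The polynomial $F^*=\Omega(F_X^5X,F_X^4P_1,F_X^2P_2,P_3)$ has bidegree at most $10(N_F,D_F)$, and $s^T$ divides $F^*(s,g)$. If $F$ does not divide $F^*$, their resultant in $X$ gives $T\le20N_FD_F$.

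If $F$ divides $F^*$, the Wronskian vanishes at a root $\psi$ of $F$. Hence
$$
\psi=\frac{\gamma_1s^n+\gamma_2s^{n'}}{\gamma_3+\gamma_4s^q}
$$
with constants $\gamma_i$, and $D_F=1$. The order of the pole of $\psi$ at infinity is at most $N<n'-q$, so $\gamma_2=0$. As $\psi\ne0$, we may take $\gamma_1=1$. Then $F$ divides $(\gamma_3+\gamma_4s^q)X-s^n$, and there are three possibilities.
\begin{itemize}
\item If $\gamma_3\ne1$, then $T\le n$.
\item If $\gamma_3=1$ and $\gamma_4\ne-1$, then $T\le n+q$ and $N_F\ge n$.
\item If $\gamma_3=1$ and $\gamma_4=-1$, then $T\le n'$ and $N_F\ge q$.
\end{itemize}
Summing these bounds over the irreducible factors of a general $F$ gives \eqref{facebound}.
\end{proof}

Let $\lambda$ be a primitive vector of abscissa $q\ge1$, and let $\phi$ be a linear form with $\phi(\lambda)=0$ and $\phi(1,\theta)>0$. Then $\phi$ tends to $+\infty$ on $\Sigma$. The points of $\Sigma$ at which it is minimal form a progression with difference $\lambda$, which we call a \emph{face of step} $q$. Write its abscissas as $n,n+q,\dots,n'-q$.

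\begin{lemma}\label{face}
If a face contains a point of abscissa greater than $N$, then for $R$ as in Proposition \ref{zero}, $\ord R(z,f)$ is at most the right-hand side of \eqref{facebound}.
\end{lemma}

\begin{proof}
Give $z^\nu$ the weight $\phi(\nu)$ and $X$ the weight $\min_\Sigma\phi$. Let $R^*$ and $f^*$ be the parts of least weight of $R$ and $f$. Every term of $R^*(z,f^*)$ is a term of $R(z,f)$. Distinct lattice points of equal weight have distinct abscissas. So the substitution $z=(s,1)$ turns $R^*$ into a nonzero polynomial $F$ and $f^*$ into $g$, and it preserves the order of $R^*(z,f^*)$. Now apply Lemma \ref{onevar}.
\end{proof}

The next lemma provides a suitable face. We keep the notation of Proposition \ref{zero}. Put $\tau^+=t$ and $\tau^-=\theta-t$. Let $\nu^\pm$ minimize $\tau^\pm$ among the points of $\Sigma$ of abscissa at most $N$.

\begin{lemma}\label{edge}
We have $\tau^+(\nu^+)+\tau^-(\nu^-)\ge\delta_j$. For one of the two signs, there is a face of step $q\le y$ containing two consecutive points $\nu^\pm$ and $\nu^\pm+\lambda$ with
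$$
n(\nu^\pm+\lambda)>N,\qquad\tau^\pm(\nu^\pm+\lambda)<\tau^\pm(\nu^\pm).
$$
If $q\le N$, this face satisfies $n'\le3y$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{best} applied to $\nu^+-\nu^-+\lambda_0$. Let $\pi\in\Sigma_j$ have abscissa $y$. One of the points $\pi$ and $\pi-\lambda_j$ satisfies $0\le t<\delta_j$. Call it $\pi^+$, and let $\pi^-$ be the other one translated by $\lambda_0$. Both lie in $\Sigma$ and have abscissas in $(N,y+1]$, and $\tau^+(\pi^+)+\tau^-(\pi^-)=\delta_j$. Since $t$ is injective, $\tau^\pm(\pi^\pm)<\tau^\pm(\nu^\pm)$ for one sign. We fix this sign and write $\tau,\nu,\pi$ for $\tau^\pm,\nu^\pm,\pi^\pm$.

Let $\nu+\lambda$ be the point of $\Sigma$ of least abscissa at which $\tau<\tau(\nu)$. Its abscissa lies in $(N,y+1]$, so $q=n(\lambda)$ lies in $[1,y]$. By minimality, $\lambda$ is primitive. Put $\epsilon=|\ell(\lambda)|$. The affine function $\phi=q\tau+\epsilon n$ is invariant under translation by $\lambda$. We claim that its minimum on $\Sigma$ is $\phi(\nu)$.

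Suppose that $\nu'\in\Sigma$ and $\phi(\nu')<\phi(\nu)$. Choose $\nu''\in\nu'+\Z\lambda$ with $\tau(\nu+\lambda)\le\tau(\nu'')<\tau(\nu)$. This point lies in the strip $0\le t<\theta$, and $n(\nu'')<n(\nu+\lambda)$. By minimality, $n(\nu'')\le0$. Going from $\nu''$ to $\nu'$ by steps $\lambda$, we meet a point of $\Sigma$ of abscissa at most $q$ at which $\tau<\tau(\nu)$. This contradicts minimality and proves the claim.

If $q\le N$, then $\epsilon\ge\delta_j$ by \eqref{best}. The points of the face of abscissa greater than $y$ satisfy $0\le\tau\le\tau(\pi)\le\delta_j$, so there are at most two of them. Hence $n'\le y+3q\le3y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Put $T=\ord R(z,f)$. Lemmas \ref{face} and \ref{edge} give $T\le21DN+4Dy\le15Dy$. It remains to prove the second bound, for which we may assume that $y>1000N$. The implied constants below are absolute. Put $q=q_j\ge2$ and $Q=q_{j+1}$. Since $y\le3N+Q$, we have $Q>997N$ and $y\le2Q$.

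Let $\phi$ be the linear form with $\phi(\lambda_j)=0$ and $\phi(\lambda_{j+1})=1$. It satisfies $\phi(1,\theta)=\delta_j$. Follow a lattice line $\phi={\rm const}$ in the direction $\lambda_j$. Call its first lattice point in the strip $0\le t<\theta$ its entry, and its first lattice point after the strip its exit. For $j$ odd, the exits form $\Sigma_j$ and the entries form $\Sigma_j+\lambda_0$. For $j$ even, the roles are exchanged.

Let $n'_0<n'_1<\cdots$ be the abscissas greater than $q$ of the exits. Consecutive ones differ by $Q$ or $Q+q$. The substitution $z^\nu\mapsto s^{n(\nu)}u^{\phi(\nu)}$ is injective and preserves orders. Up to a power of $u$, it transforms $f$ into
$$
\sum_{i\ge0}f_i(s)u^i,\qquad f_i=\frac{s^{n_i}-s^{n'_i}}{1-s^q}.
$$
If $n_i>q$, then $n_i$ is the abscissa of an entry. Therefore
\begin{equation}\label{starts}
n_i\le q+1\quad\text{or}\quad n_i=n'_h\pm1\ \text{ for some }0\le h<i.
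\end{equation}
Put $\Delta=\deg f_0=n_0'-q\ge1$.

\smallskip
\emph{Case 1: $\Delta>N$.} Lemma \ref{face}, applied to the face given by $f_0$, yields
$$
T\le23DN+n'_0\min\{D,N/q\}.
$$
This suffices if $n'_0\le2N+1$. Otherwise $x=q$ and $n_0'\le y+1$, and it suffices again.

\smallskip
From now on $\Delta\le N$. Then $x\le\Delta+q$ and $y\ge Q$, so it is enough to show that
\begin{equation}\label{goal}
T\ll DN+\frac{NQ}{\Delta+q}.
\end{equation}

\emph{Case 2: $D\Delta\ge Q/100$.} Consider the last point of the face given by $f_0$, and the exit following it, moved back into the strip by $\pm\lambda_0$. These two points of $\Sigma$ have abscissas in $[\Delta,3N]$. The value of $\tau^+$ at one of them and of $\tau^-$ at the other add up to $\delta_j$.

Apply Lemma \ref{edge} with $3N$ in place of $N$, which changes neither $j$ nor $y$. Our two points must be $\nu^+$ and $\nu^-$. Hence $|\ell(\lambda)|<\delta_j$, and the step of the face obtained lies in $[Q,y]$. As $Q>3N$, this face begins at $\nu^\pm$. Lemma \ref{face} gives $T\le23DN+yN/\Delta\ll DN$.

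\smallskip
\emph{Case 3: $D\Delta<Q/100$.} Put $N'=N+D\Delta<Q/80$. After the substitution above, multiply $X$ and $R$ by suitable powers of $u$. We may then assume that $R\in\C[s,u,X]$, that $R_0=R(s,0,X)$ is nonzero, and that $s^T$ divides $R(s,u,\sum f_iu^i)$. The multiplicity $h_0$ of the factor $X-f_0$ in $R_0$ is at most $D'=\min\{D,\lfloor N/\Delta\rfloor\}$. Note that $D'\ge1$ and $D'N'\le2DN$.

Let $F(s,X)$ be the first nonzero coefficient of $R(s,u,f_0+uX)$ as a polynomial in $u$. The coefficient of $u^{h_0}X^{h_0}$ is nonzero, and $X^h$ always carries a factor $u^h$. So $F$ has bidegree at most $(N',D')$. Also, $s^T$ divides $F(s,f_1)$. Since $\deg f_1>N'$, $n_1\le3N$ and $n'_1\le2Q$, Lemma \ref{onevar} gives
$$
T\ll DN+Q\min\{N/\Delta,\ (N+D\Delta)/q\}.
$$
This implies \eqref{goal} if $\Delta\ge q$ or if $Q\Delta\le100Nq$.

\smallskip
\emph{End of Case 3: $\Delta<q$ and $N/\Delta<Q/(100q)$.} Now $f_0=s^\Delta$. Put
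$$
k=\lceil Q/(40q)\rceil\le Q/(20q),\qquad e=\lfloor T/Q\rfloor,\qquad b=1-s^q .
$$
We show that $R_0$ vanishes to high order at the points $(\zeta,\zeta^\Delta)$ with $\zeta^q=1$, and we then apply B\'ezout's theorem.

By \eqref{starts}, we can write $bf_i=P_i(s,s^Q)$ for $i\ge1$, where $P_i\in\Z[s,Y]$ has degree at most $(i+2)q$ in $s$, and $P_1=s^{n_1}-s^{n_1'-Q}Y$. Put
$$
A=\sum_{i\ge1}P_i(s,Y)(b\tilde u)^{i-1},\qquad\widetilde R=R(s,b\tilde u,s^\Delta+\tilde uA).
$$
For $i<2k$, the coefficient of $\tilde u^i$ in $\widetilde R$ has degree at most $N'+3iq<Q$ in $s$. It becomes divisible by $s^T$ when $Y=s^Q$, so it is divisible by $Y^e$. Thus $\widetilde R$ lies in the ideal $(\tilde u^{2k},Y^e)$.

Let $\zeta^q=1$ and work in $\C[[s-\zeta,Y,\tilde u]]$, where $A$ and $\partial_YA$ are units. With $a=\tilde uA$, we may take $a,b,Y$ as coordinates. Then $1/A=A_0(a,b)+Y'$, where $Y'$ is $Y$ times a unit, and $b\tilde u=ab(A_0+Y')$. Taylor's formula in the variable $u$ gives a finite sum
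$$
\widetilde R=\sum_hC_h(a,b)(abY')^h .
$$
As $\widetilde R\in(a^{2k},Y'^e)$, the series $C_h(ab)^h$ is divisible by $a^{2k}$ for $h<e$. Substituting $Y'=-A_0$, which corresponds to $u=0$, we obtain
\begin{equation}\label{box}
R_0(s,s^\Delta+a)\in(a^{2k},b^e).
\end{equation}

For the monomials $s^nX^i$ of $R_0$, the integer $n+i\Delta$ is the abscissa of a lattice point on a fixed line $\phi={\rm const}$. It is therefore constant modulo $q$, and $R_0(\zeta s,\zeta^\Delta X)$ is proportional to $R_0$. This has two consequences.

First, write $R_0=(X-s^\Delta)^{h_0}R_1$. The nonzero polynomial $R_1(s,s^\Delta)$ has degree at most $N'$ and the same order at every $\zeta$. So the multiplicity of $R_0$ at $(\zeta,\zeta^\Delta)$ is at most $N/\Delta+N'/q<k$.

Second, write $R_0=C(s)R_2$, where $R_2$ has no nonconstant factor in $\C[s]$. Then $C$ has the same order $e'\le N/q$ at every $\zeta$.

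Suppose that $e>e'$. By \eqref{box}, the polynomials $\partial_X^hR_2$, $0\le h\le k$, lie in the local ideal $(a^k,b^{e-e'})$ at each of the $q$ points. An irreducible factor of $R_2$ passing through one of these points has multiplicity less than $k$. So it does not divide a generic linear combination $R_3$ of these derivatives. After removing their greatest common divisor, $R_2$ and $R_3$ are coprime, have bidegree at most $(N,D)$, and meet with multiplicity at least $k(e-e')$ at each of the $q$ points. B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$ gives $qk(e-e')\le2DN$.

This inequality is trivial if $e\le e'$. In all cases,
$$
T<(e+1)Q\le2NQ/q+80DN,
$$
which proves \eqref{goal}.
\end{proof}

\section{Approximation by algebraic numbers}

In this section we prove Theorems \ref{roth} and \ref{type}. We denote the Mahler measure by $M$.

\begin{proposition}\label{mahler}
There are positive integers $c_1,c_2$, with the same dependence as $c$, having the following property. Let $d,L$ be positive integers, and put $D=c_1d$ and $N=c_1L$. Let $\Theta\ge1$ be such that
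\begin{itemize}
\item[(a)] $\ord R(z,f)\le\Theta DN$ for every nonzero $R$ of bidegree at most $(2N,D)$;
\item[(b)] $\|n\theta\|\ge3D^2/N$ for $1\le n\le c_2D(\Theta+\log2D)$.
\end{itemize}
Then $\log|\xi-\eta|\ge-c\,\Theta dL$ for every algebraic number $\eta$ of degree at most $d$ with $\log M(\eta)\le L$.
\end{proposition}

\begin{proof}
Put $g=c_2D(\Theta+\log2D)$. By (b) and Dirichlet's theorem, $N\ge3D^2g$. Choose $k$ with $q_k\le N/D<q_{k+1}$, and put $W=D\delta_k<D^2/N$. We use the submultiplicative norm $|\sum e_\nu z^\nu|_N=\sum|e_\nu|\rme^{-n(\nu)/N}$. By Lemma \ref{sparse},
$$
|G_k|_N\le(1-\rme^{-1/D})^{-1}\le2D .
$$

For $x\in[0,1)$, consider the polynomials $R=\sum a_{i,\nu}z^\nu X^i$ with
$$
0\le i\le D,\qquad0\le n(\nu)<N,\qquad\ell(\nu)-i\rho\in[x,x+W).
$$
Let $u(x)$ be the number of coefficients. Splitting $[x,x+W)$ into $D$ intervals of length $\delta_k$ and using \eqref{best}, we get $u(x)\le(D+1)D^2$.

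All the exponents of $E=R(z,G_k)$ satisfy $\ell(\nu)\in[x-W,x+2W)$. Let $e(x)$ be the number of lattice points in this strip with $0\le n(\nu)<DN/6$. The mean values of $u$ and $e$ on $[0,1)$ are $(D+1)NW$ and $3W\lceil DN/6\rceil$. So we can fix $x$ with $u(x)>2e(x)$.

The condition $\ord E\ge DN/6$ is a system of $e(x)$ linear equations, with integer coefficients bounded by $(2D)^D\rme^{D/6}\le(3D)^D$. By Siegel's lemma, it has a nonzero integer solution $R$ of length at most $4D^6(3D)^D$. Hence $|E|_N\le(2D)^{9D}$. Put
$$
\widetilde R(z,X)=(1-z_1)^DR\Bigl(z,(-1)^k\frac{(1-z^{\lambda_k})X-U_k}{1-z_1}\Bigr).
$$
This nonzero integer polynomial has bidegree at most $(2N,D)$. Its exponents in $z_2$ and the logarithm of its length are $O(N)$. By \eqref{feq}, $\widetilde R(z,f)=(1-z_1)^DE$. So $T=\ord E$ satisfies $DN/6\le T\le\Theta DN$.

The exponents of $E$ lie in a strip of width $3W<3D^2/N$. By (b), their abscissas differ pairwise by more than $g$. By \eqref{size}, the first term of $E(\omega)$ has modulus at least $c^{-1}\rme^{-\kappa T}$. If $c_2\ge2/\kappa$, the other terms contribute at most
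$$
c(2D)^{9D}\rme^{-(\kappa-1/N)(T+g)}\le c(2D)^{9D}\rme^{\Theta D-\kappa g/2}\,\rme^{-\kappa T}.
$$
For $c_2$ large enough, the first term dominates. Consequently,
\begin{equation}\label{twosided}
-\kappa\Theta DN-cN\le\log|\widetilde R(\omega,\xi)|\le-\kappa DN/12+cN .
\end{equation}

We may assume that $|\xi-\eta|\le1$. Then $|\widetilde R(\omega,\xi)-\widetilde R(\omega,\eta)|\le\rme^{cN}|\xi-\eta|$. Suppose that the last quantity is at most $|\widetilde R(\omega,\xi)|/2$. Then $\widetilde R(\omega,\eta)$ is nonzero, and its height is at most $cN+D\,{\rm h}(\eta)$. Liouville's inequality and \eqref{twosided} give
$$
\kappa DN/12\le c(dN+DL),
$$
where $c$ does not depend on $c_1$. This is false for $c_1$ large enough. Hence $\rme^{cN}|\xi-\eta|>|\widetilde R(\omega,\xi)|/2$, and the lower bound in \eqref{twosided} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roth}]
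Let $L=\lceil\log M(\eta)\rceil$, which we may assume to be large in terms of $d$ and $\theta$. Let $D,N$ be as in Proposition \ref{mahler}. Let $j,x,y$ be given by Proposition \ref{zero} with $2N$ in place of $N$, so that $x\le4N$. Since $\eta\notin K$, Liouville's inequality gives
$$
\log|\eta-\xi_{j,x}|\ge-c(dx+L).
$$
By Lemma \ref{approx}, there is thus a constant $c_3$ such that $y\ge c_3(dx+L)$ implies $|\xi-\eta|\ge|\eta-\xi_{j,x}|/2$. In that case, $\log|\xi-\eta|\ge-cdL$.

Otherwise, $y/x\le2c_3d$ or $y\le2c_3L$. In both cases, Proposition \ref{zero} gives (a) with $\Theta=c$. Condition (b) holds for large $L$, because $\theta$ is irrational. Again $\log|\xi-\eta|\ge-cdL$. Finally, $L\le2\log H(\eta)$ when $H(\eta)$ is large.
\end{proof}

To pass to polynomials, let $P\in\Z[X]$ be irreducible of degree $d$, and let $\eta$ be a root of $P$ nearest to $\xi$. Then $|P(\xi)|\ge2^{1-d}|P'(\eta)||\xi-\eta|$. Liouville's inequality for $P'(\eta)$ gives
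\begin{equation}\label{pol}
\log|P(\xi)|\ge\log|\xi-\eta|-cd\,(d+\log M(P)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{type}]
Let $A$ bound the partial quotients of $\theta$. Then $\sigma_j\le2A+3$ for all $j$, so (a) holds with $\Theta=cA$ as soon as $2N\ge q_2$. Since $\|n\theta\|\ge1/((A+2)n)$, condition (b) holds as soon as $L\ge C_1d^3\log2d$, for some effective $C_1$ independent of $d$ and $\rho$. Proposition \ref{mahler} and \eqref{pol} give
$$
\log|P(\xi)|\ge-C_2d\,(\log M(P)+d^3\log2d)
$$
for irreducible $P$. Adding these inequalities over the irreducible factors extends the bound to every nonzero $P$. It remains to use $M(P)\le\sqrt{d+1}\,H(P)$.
\end{proof}

\section{When the slopes have bounded partial quotients}

We return to the setting of Theorem \ref{main} and prove its upper bound in the following form.

\begin{proposition}\label{upper}
If $\sigma=\max_i\sigma(\theta_i,\rho_i)$ is finite, then
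$$
w_d(\xi_1,\dots,\xi_m)\le c\,d^{m-1}(d+\sigma).
$$
\end{proposition}

Fix $d$ and $w>0$. Suppose that there is an infinite set $\mathcal P$ of nonzero integer polynomials $P$ of degree at most $d$ with $|P(\xi_1,\dots,\xi_m)|\le\rme^{-wL}$, where $L=\log H(P)$. We have to bound $w$. To avoid repeated extractions, we fix a non-principal ultrafilter on $\mathcal P$. Limits and the words ``almost all $P$'' refer to it.

Let $S$ be a finite set of places of $K$, containing the archimedean ones, such that the $\alpha_i$ and $\beta_i$ are $S$-units. Normalize the absolute values so that the product formula holds and the place $v_0$ given by $K\subset\C$ has $|\cdot|_{v_0}=|\cdot|$ or $|\cdot|^2$. Put $\omega_i=(\beta_i,\alpha_i)$.

\subsection*{Limit series}
For each $P$ of large height and each $i$, choose $k$ with
$$
q_{k+1}\le L/d<q_{k+2}.
$$
Here and below, $k,q_k,\lambda_k,G_k,U_k$ refer to $(\theta_i,\rho_i)$. Let $\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_m$ with $\Gamma_i=\Z^2$. If $\gamma\in\Gamma$ has $i$-th component $(a,b)$, put
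$$
\nu_i(\gamma)=a\lambda_k+b\lambda_{k+1},\qquad n_i(\gamma)=\lim\frac{aq_k+bq_{k+1}}L,\qquad b_i(\gamma)=b .
$$
Since the partial quotients are bounded, the two coefficients of the linear form $n_i$ lie in $(0,1]$. Their ratio $\lim q_k/q_{k+1}$ has an infinite continued fraction, so it is irrational. Therefore $(n_1,\dots,n_m)$ is injective on $\Gamma$.

By Lemma \ref{sparse},
$$
G_k=z^{\pi_i}\sum_{b\ge0}z^{a(b)\lambda_k+b\lambda_{k+1}},\qquad0\le a(b)\le b,\qquad1\le n(\pi_i)\le2L/d .
$$
Each integer $a(b)$ is constant for almost all $P$. With these constant values, define the formal series $g_i=\sum_{b\ge0}Z^{(a(b),b)}$, with exponents in $\Gamma_i$. The symbols $Z^\gamma$ are the monomials of the group ring $K[\Gamma]$.

\begin{lemma}\label{limzero}
Let $R\in K[\Gamma][X_1,\dots,X_m]$ be nonzero, of degree at most $d$. Suppose that its exponents satisfy $0\le n_i\le N$ for all $i$, where $N\ge1$. Then $R(g_1,\dots,g_m)$ has a nonzero term whose exponent satisfies $n_i\le cN(d+\sigma)$ for all $i$.
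\end{lemma}

\begin{proof}
Let first $m=1$. In $R$, replace $Z^\gamma$ by $z^{\nu_1(\gamma)}$ and $X$ by
$$
(-1)^kz^{-\pi_1}\frac{(1-z^{\lambda_k})X-U_k}{1-z_1},
$$
and multiply by $(1-z_1)^dz^{d\pi_1}z_1^{\lceil L\rceil}$. For almost all $P$, we get a nonzero polynomial of bidegree at most $(6NL,d)$. By Proposition \ref{zero} and \eqref{feq}, the value of $R$ at $z^{-\pi_1}G_k$ has a term of abscissa at most $cNL(d+\sigma)$. Only boundedly many terms of $z^{-\pi_1}G_k$ contribute to this range, and they agree with those of $g_1$ for almost all $P$. This proves the case $m=1$.

In general, apply this case to a nonzero coefficient of $R$, viewed as a polynomial in the variables of index at least $2$. After the substitution $X_1=g_1$, some monomial of $K[\Gamma_1]$ with $n_1\le cN(d+\sigma)$ has a nonzero coefficient. Apply the induction hypothesis to that coefficient.
\end{proof}

\subsection*{The Subspace Theorem}
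The families $(x_P)_{P\in\mathcal P}$ of elements of $K$, identified when they agree for almost all $P$, form a field. Let $\mathcal O$ be its $K$-subalgebra generated by the families of $S$-integers with ${\rm h}(x_P)=O(L)$. For $v\in S$, the formula
$$
\ord_v(x)=-\lim\frac{\log|x_P|_v}L
$$
defines a valuation on $\mathcal O$, trivial on $K^*$.

We use the following form of the Subspace Theorem \cite[Section 7.2]{BG}. Let $\epsilon>0$. For each $v\in S$, let $\mathcal L_{v,1},\dots,\mathcal L_{v,r}$ be independent linear forms in $r$ variables over $K$. Then the nonzero vectors ${\bf x}$ of $S$-integers with
$$
\prod_{v\in S}\prod_{h=1}^r|\mathcal L_{v,h}({\bf x})|_v<\rme^{-\epsilon\,{\rm h}({\bf x})}
$$
lie in finitely many proper subspaces of $K^r$.

\begin{lemma}\label{subspace}
Let $V\subset\mathcal O$ be a $K$-vector space of finite dimension $r$. For each $v\in S$, let $x_{v,1},\dots,x_{v,r}$ be a basis of $V$. Then $\sum_{v,h}\ord_v(x_{v,h})\le0$.
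\end{lemma}

\begin{proof}
Fix a basis ${\bf x}$ of $V$ made of families of $S$-integers, and write $x_{v,h}=\mathcal L_{v,h}({\bf x})$. If the sum were positive, then for some $\epsilon>0$ the vector ${\bf x}_P$ would satisfy the above inequality for almost all $P$. It would then lie in one proper subspace for almost all $P$. This is impossible, since ${\bf x}$ is a basis.
\end{proof}

For $\gamma\in\Gamma$, let $\omega^\gamma\in\mathcal O$ be the family $\prod_i\omega_i^{\nu_i(\gamma)}$. Then
$$
\ord_v(\omega^\gamma)=\varphi_v(\gamma),\qquad\varphi_v=-\sum_{i=1}^m\bigl(\log|\beta_i|_v+\theta_i\log|\alpha_i|_v\bigr)n_i .
$$
The product formula gives $\sum_{v\in S}\varphi_v=0$. By \eqref{indep}, each $n_i$ is a linear combination of the $\varphi_v$, with coefficients bounded by $c$. The form $\varphi=\varphi_{v_0}$ has positive coefficients.

The $\omega^\gamma$ are linearly independent over $K$. Indeed, suppose that $B\subset\Gamma$ indexes a minimal dependent set, so that $|B|\ge2$. Omitting any one element leaves a basis of the span. Lemma \ref{subspace} then gives $\sum_v\min_B\varphi_v\ge0$. Hence every $\varphi_v$, and so every $n_i$, is constant on $B$, which is absurd. We identify $Z^\gamma$ with $\omega^\gamma$, and we denote by $\mathcal K$ the field of fractions of $K[\Gamma]$.

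Let $M_d=\binom{d+m}m$, and define $M_d$ elements $p_{\bf j}$ of $\mathcal O$ by
$$
\sum_{|{\bf j}|\le d}p_{\bf j}X^{\bf j}=\prod_{i=1}^m(1-\omega_i^{\lambda_k})^d\cdot
P\biggl(\Bigl(\frac{U_k(\omega_i)+(-1)^k(1-\beta_i)\omega_i^{\pi_i}X_i}{1-\omega_i^{\lambda_k}}\Bigr)_{1\le i\le m}\biggr).
$$
They are not all zero. Since $q_{k+1}\le L/d$, they satisfy $\ord_v(p_{\bf j})\ge-c$ for $v\in S$. By \eqref{feq}, the value of this polynomial at $X_i=\omega_i^{-\pi_i}G_k(\omega_i)$ is $(1+o(1))P(\xi_1,\dots,\xi_m)$. Let $g^{[{\bf j}]}\in K[\Gamma]$ be the sum of the terms of $g_1^{j_1}\cdots g_m^{j_m}$ with $\varphi\le w$. It follows that
\begin{equation}\label{small}
\varepsilon=\sum_{\bf j}g^{[{\bf j}]}p_{\bf j}\quad\text{satisfies}\quad\ord_{v_0}(\varepsilon)\ge w-c .
\end{equation}

For a finite set $B\subset\Gamma$, let $V(B)$ be the $K$-span of the $\omega^\gamma p_{\bf j}$ with $\gamma\in B$, and let $r(B)=\dim V(B)$. The function $r$ is invariant under translation, and
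$$
|B|\le r(B)\le M_d|B|,\qquad r(B\cup B')+r(B\cap B')\le r(B)+r(B').
$$
For $A\subset B$, put
$$
\cut_B(A)=r(A)+r(B\setminus A)-r(B)=\dim\bigl(V(A)\cap V(B\setminus A)\bigr).
$$
This quantity is unchanged when $A$ is replaced by $B\setminus A$. The last inequality for $r$ gives
\begin{equation}\label{subadd}
\cut_B(A\cap A')\le\cut_B(A)+\cut_B(A').
\end{equation}
We write $B_{\psi<x}$ for the set of $\gamma\in B$ with $\psi(\gamma)<x$, and similarly $B_{\psi\ge x}$.

For a linear form $\psi$, let $E_B(\psi)$ be the maximum of $\sum\psi(\gamma)$ over the bases of $V(B)$ made of elements $\omega^\gamma p_{\bf j}$ with $\gamma\in B$. The function $E_B$ is subadditive and positively homogeneous. Choosing basis elements in decreasing order of $\psi$ shows that, for $x_0\le\min_B\psi$,
\begin{equation}\label{greedy}
E_B(\psi)=x_0\,r(B)+\int_{x_0}^\infty r(B_{\psi\ge x})\,{\rm d}x .
\end{equation}

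\begin{lemma}\label{cuts}
For every finite set $B\subset\Gamma$ and every $i$, we have
$$
\int_\R\cut_B(B_{n_i<x})\,{\rm d}x\le c\,r(B).
$$
\end{lemma}

\begin{proof}
Lemma \ref{subspace} gives $\sum_vE_B(\varphi_v)\le c\,r(B)$. Since $-\varphi_v$ is the sum of the other forms $\varphi_{v'}$, we get $E_B(\varphi_v)+E_B(-\varphi_v)\le c\,r(B)$ for each $v$. The map $\psi\mapsto E_B(\psi)+E_B(-\psi)$ is a seminorm, so its value at $n_i$ is also at most $c\,r(B)$. By \eqref{greedy}, that value is the integral in the statement.
\end{proof}

\subsection*{From numbers to functions}
The next lemma replaces the numbers $p_{\bf j}$ by Laurent polynomials of small degree which satisfy the same linear relations.

\begin{lemma}\label{lift}
There is a nonzero $\mathcal K$-linear map $\Psi:\sum_{\bf j}\mathcal Kp_{\bf j}\to\mathcal K$ such that the $\Psi(p_{\bf j})$ lie in $K[\Gamma]$ and their exponents satisfy $0\le n_i\le c\,d^{m-1}$ for all $i$.
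\end{lemma}

\begin{proof}
Let $\varrho\le M_d$ be the dimension of $\sum\mathcal Kp_{\bf j}$ over $\mathcal K$. Put $\Lambda=c_4M_d$, where $c_4$ is a large constant.

\emph{Step 1: the relations are generated by short ones.} Divide a finite set $B$ into slices by the hyperplanes $n_i=x$, with $x\in x_0+\Lambda\Z$. Adding the slices one at a time, we see that the sum of their ranks $r$ is at most
$$
r(B)+\sum_{x\in x_0+\Lambda\Z}\cut_B(B_{n_i<x}).
$$
By Lemma \ref{cuts}, this is at most $(1+c/\Lambda)r(B)$ for a suitable $x_0$. Do this for $i=1$, then for $i=2$ in each slice, and so on. We get a partition of $B$ into pieces on which every $n_i$ varies by less than $\Lambda$. The sum of their ranks is at most $(1+c/\Lambda)^mr(B)$.

The $p_{\bf j}$ lie in a free $K[\Gamma]$-module of rank $\varrho$. Hence $r(B)\le(\varrho+1/4)|B|$ when $B$ is a large cube of $\Gamma$. For $c_4$ large enough, some piece $B'$ therefore satisfies
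$$
r(B')<(\varrho+1)|B'|.
$$
So any $\varrho+1$ of the $p_{\bf j}$ satisfy a nontrivial linear relation whose coefficients lie in $K[\Gamma]$ and are supported in $B'$. Taking a basis together with one further element at a time, we see that the relations supported in $B'$ span all the $\mathcal K$-linear relations between the $p_{\bf j}$.

\emph{Step 2: a linear form with small support.} Let $W_0$ be an integer bounding all the $|b_i|$ on $B'-B'$, and let $W$ be a large integer. Let $0<N\le\Lambda$. For ${\bf x}\in[\Lambda,3\Lambda]^m$, define the following sets, the conditions being imposed for all $i$:
\begin{align*}
B&=\{\gamma:\ 0\le n_i<5\Lambda,\ 0\le b_i<W\},\\
B^\circ&=\{\gamma:\ 2\Lambda\le n_i<3\Lambda,\ W_0\le b_i<W-W_0\},\\
B_{\bf x}&=\{\gamma:\ x_i\le n_i<x_i+N,\ W_0\le b_i<W-W_0\}.
\end{align*}
For fixed $b_i$, the values of $n_i$ form a progression with difference at most $1$. Hence $r(B)\ge|B|\ge W^m$, and $B$ is covered by $20^m$ translates of $B^\circ$. Each point of $B^\circ$ belongs to $B_{\bf x}$ for a set of ${\bf x}$ of measure $N^m$. Considering a basis of $V(B^\circ)$ made of elements $\omega^\gamma p_{\bf j}$, we get
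$$
\int r(B_{\bf x})\,{\rm d}{\bf x}\ge N^mr(B^\circ)\ge20^{-m}N^mr(B).
$$
The conditions on the $b_i$ remove only $O(W^{m-1})$ points from $B$, where the implied constant is independent of $W$. So \eqref{subadd} and Lemma \ref{cuts} give
$$
\int\cut_B(B_{\bf x})\,{\rm d}{\bf x}\le c\,\Lambda^{m-1}r(B)+O(W^{m-1}).
$$
Choose $N$ with $N^m=c_5\Lambda^{m-1}$, where $c_5$ is a large constant independent of $c_4$. We may assume that $c_4\ge c_5$, so that $N\le\Lambda$. Note that $N\le c\,d^{m-1}$. For $W$ large, some ${\bf x}$ satisfies $r(B_{\bf x})>\cut_B(B_{\bf x})$, that is, $r(B\setminus B_{\bf x})<r(B)$.

Let $\psi$ be a nonzero linear form on $V(B)$ vanishing on $V(B\setminus B_{\bf x})$. Put
$$
a_{\bf j}=\sum_{\gamma\in B_{\bf x}}\psi(\omega^\gamma p_{\bf j})Z^{-\gamma}.
$$
These elements are not all zero. Let $\sum u_{\bf j}p_{\bf j}=0$ be a relation supported in $B'$, and consider the coefficient of $Z^{-\gamma}$ in $\sum u_{\bf j}a_{\bf j}$. It is zero if $\gamma+B'$ does not meet $B_{\bf x}$. Otherwise $\gamma+B'\subset B$, and the coefficient equals $\psi(\omega^\gamma\sum u_{\bf j}p_{\bf j})=0$.

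By Step 1, the $a_{\bf j}$ satisfy all the relations of the $p_{\bf j}$. So $p_{\bf j}\mapsto a_{\bf j}$ defines a $\mathcal K$-linear map. After multiplication by a suitable monomial, the exponents satisfy $0\le n_i\le N+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Put $R=\sum\Psi(p_{\bf j})X^{\bf j}$. Let $T$ be the least value of $\varphi$ on the exponents of $R(g_1,\dots,g_m)$. By Lemmas \ref{limzero} and \ref{lift},
$$
T\le c\,d^{m-1}(d+\sigma).
$$
We show that $w\le T+cM_d$. We may assume that $w>T$. Then $T$ is also the least value of $\varphi$ on the exponents of $\Psi(\varepsilon)$.

Let $B$ be a large cube of $\Gamma$. The set $B^*$ of $\gamma\in B$ with $\omega^\gamma\varepsilon\in V(B)$ has at least $|B|/2$ elements. For real $x$, let $\mathcal F_x$ be spanned by $V(B_{\varphi\ge x})$ and by the $\omega^\gamma\varepsilon$ with $\gamma\in B^*$ and $\varphi(\gamma)\ge x-w$. This is a decreasing filtration of $V(B)$. By \eqref{small}, $\ord_{v_0}\ge x-c$ on $\mathcal F_x$.

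The elements $\omega^\gamma\varepsilon$ with $x-w\le\varphi(\gamma)<x-T$ are linearly independent modulo $V(B_{\varphi\ge x})$. Indeed, the image under $\Psi$ of a nontrivial combination of them has an exponent with $\varphi<x$, whereas all exponents occurring in $\Psi(V(B_{\varphi\ge x}))$ have $\varphi\ge x$. Hence
$$
\int_\R\bigl(\dim\mathcal F_x-r(B_{\varphi\ge x})\bigr){\rm d}x\ge(w-T)|B^*|.
$$
By \eqref{greedy}, the sum of the values of $\ord_{v_0}$ on a basis adapted to the filtration is at least
$$
E_B(\varphi)+(w-T)|B^*|-c\,r(B).
$$
At each place $v\ne v_0$ of $S$, take a basis realizing $E_B(\varphi_v)$. Since $\sum_vE_B(\varphi_v)\ge E_B(0)=0$, Lemma \ref{subspace} gives
$$
(w-T)|B|/2\le c\,r(B)\le cM_d|B|.
$$
As $M_d\le(2d)^m$, the proposition follows.
\end{proof}

\section{Mahler's exponents of values of Hecke--Mahler series}\label{end}

It remains to establish the lower bound and to compare $\sigma$ with $\mu$.

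\begin{proof}[Proof of Theorem \ref{main}]
We first prove both inequalities with $\sigma=\max_i\sigma(\theta_i,\rho_i)$ in place of $\mu$. The upper bound is Proposition \ref{upper} if $\sigma$ is finite, and it is trivial otherwise.

Suppose that the pairs $(\theta_i,\rho_i)$ coincide and that $d\ge n=[K:\Q]$. Dirichlet's box principle gives $w_d\ge M_d/2-1$, and $w_d\ge M_d-1$ if the $\xi_i$ are real. They are real when $M_d=2$, because then $K=\Q$. So $w_d\ge c^{-1}d^m$ in all cases.

Let $\sigma'<\sigma$. There are arbitrarily large $k$ and $x\ge q_k$ with $y_k(x)\ge\sigma'x$. Lemma \ref{approx}, applied to each $\xi_i$ with the same $k$ and $x$, gives a point of $K^m$ of height at most $cx$. Its distance to $(\xi_1,\dots,\xi_m)$ is at most $c\,\rme^{-\sigma'x/c}$.

The vanishing at this point of an integer polynomial of degree at most $d$ amounts to $n$ linear equations in $M_d>n$ unknowns, with integer coefficients bounded by $\rme^{cdx}$. For $x$ large, Siegel's lemma provides a nonzero solution $P$ with
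$$
\log H(P)\le c\,xd^{1-m},\qquad|P(\xi_1,\dots,\xi_m)|\le C(d)H(P)\,\rme^{-\sigma'x/c},
$$
where $C(d)$ does not depend on $x$. If only finitely many polynomials arise as $x\to\infty$, one of them vanishes at $(\xi_1,\dots,\xi_m)$, and $w_d=\infty$. In any case, $w_d+1\ge c^{-1}\sigma'd^{m-1}$. Letting $\sigma'$ tend to $\sigma$ and using the bound from the box principle, we get $w_d\ge c^{-1}d^{m-1}(d+\sigma)$.

Finally, apply the two inequalities with $m=d=1$ and $(\beta,\alpha)=(1/2,1)$, where the constants are absolute. Since $\mu(\theta,\rho)=1+w_1(\xi_{\theta,\rho}(1/2,1))$ and $\sigma(\theta,\rho)\ge1$, each of $\mu(\theta,\rho)$ and $\sigma(\theta,\rho)$ is at most an absolute constant times the other. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
The number $\xi$ is transcendental by \cite[Theorem 1.1]{BL}. If $\theta$ has bounded partial quotients, Theorem \ref{main} gives $w_d(\xi)=O(d)$. Otherwise, it gives $w_d(\xi)=\infty$ for $d=[K:\Q]$. Let $n$ be the least integer with $w_n(\xi)=\infty$. By factorization and \eqref{pol}, $\xi$ is approximable to arbitrarily high order by algebraic numbers of degree exactly $n$. By Theorem \ref{roth}, some of these numbers lie in $K$. Hence $n$ divides $[K:\Q]$.
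\end{proof}

\end{document}
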